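\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sm}{sum}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\newcommand\J{\mathbb J}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\tW{\tilde W}
\newcommand\vp{\varpi}
\newcommand\ld{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\pc{\preceq}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
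\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{On the supersingular locus of the Siegel modular variety of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every genus $n$ the perfection of the supersingular locus of the Siegel modular variety is the bijective image of a disjoint union of affine space bundles over Deligne-Lusztig varieties. The bundles form $\binom{n}{\lfloor n/2\rfloor}$ explicit families. An analogous statement holds for every affine Deligne-Lusztig variety attached to an unramified group and a minuscule cocharacter. For $n=5$ and $6$ we obtain a decomposition into locally closed subvarieties of this shape, which was known for $n\le 4$.
\end{abstract}

\section{Introduction}
The basic locus of a Shimura variety can sometimes be assembled from classical Deligne-Lusztig varieties. The model is the theorem of Vollaard-Wedhorn \cite{VW11} for $\GU(1,n-1)$, which G\"ortz-He \cite{GH15} extended to the cases of Coxeter type. The Siegel modular variety is of Coxeter type only in genus at most $2$. Further cases become accessible if one allows fibrations over Deligne-Lusztig varieties, as in the work of Fox-Howard-Imai \cite{FHI} on $\GU(2,n-2)$ and of Schremmer-Viehmann \cite{SV25} on cocharacters of depth less than $2$.

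Shimada-Takamatsu \cite{ST24} proved that in genus $3$ and $4$ the supersingular locus is, up to perfection, a disjoint union of products of a Deligne-Lusztig variety and an affine space. They apply the Deligne-Lusztig reduction to each Ekedahl-Oort stratum, and they show that this produces $\mathbb G_m$-fibrations in every genus $n\geq5$. In higher genus there are descriptions of the Ekedahl-Oort strata contained in the supersingular locus \cite{Hoeve10} and of the locus of $a$-number one \cite{SSY23,Viehmann26}. The Ekedahl-Oort strata which meet the supersingular locus are studied in \cite{Muller26,Shimada26b}. In this paper we describe the whole locus in every genus, by using a different partition.

Let $F$ be a non-archimedean local field with residue field $\F_q$ and uniformizer $\vp$. Let $L$ be its completed maximal unramified extension, with valuation ring $\cO$ and Frobenius $\sigma$. All varieties are perfect. Let $\mu=(1^{(n)},0^{(n)})$ be the Siegel cocharacter of $\GSp_{2n}$, and let $\tau$ be the length zero element representing the basic class. We write $X_\mu(\tau)$ for the affine Deligne-Lusztig variety and $\J$ for the $\sigma$-centralizer of $\tau$. Deligne-Lusztig varieties are allowed to lie in partial flag varieties (see \S\ref{DL}). Set
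$$\Lambda_n=\{\ld\in\{\pm\tfrac12\}^n\mid \ld_1+\cdots+\ld_i\le0\text{ for all }i\}.$$
This set has $\binom{n}{\lfloor n/2\rfloor}$ elements.

\begin{thm}[Theorem \ref{Siegel}]\label{thmA}
For every $n\geq1$ there is a $\J$-equivariant bijective morphism
$$\bigsqcup_{\ld\in\Lambda_n}\ \bigsqcup_{j\in\J/\J_\ld}jE_\ld\longrightarrow X_\mu(\tau).$$
Here $\J_\ld$ is a parahoric subgroup of $\J$, and $E_\ld$ is a Zariski locally trivial affine space bundle over an irreducible Deligne-Lusztig variety $Y_\ld$ for the reductive quotient of $\J_\ld$. We have $\dim E_\ld=\sum_{\ld_i>0}(n+1-i)$. The bundle is trivial if $Y_\ld$ is of Coxeter type.
\end{thm}

Let $F=\Q_p$ and let the level away from $p$ be small. By Rapoport-Zink uniformization \cite{RZ96}, the perfection of the supersingular locus is then the bijective image of a finite disjoint union of copies of the $E_\ld$.

We call the images of the $jE_\ld$ the \emph{pieces}. They are constructible. We give a criterion for $E_\ld\to X_\mu(\tau)$ to be an immersion (Proposition \ref{criterion}), which leads to the following result.

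\begin{thm}[Theorems \ref{five} and \ref{six}]\label{thmB}
Let $n\le6$. Then $X_\mu(\tau)$ has a $\J$-stable decomposition into locally closed subvarieties, each isomorphic to an affine space bundle over a Deligne-Lusztig variety. For $n\le5$ the pieces of Theorem \ref{thmA} form such a decomposition. For $n=5$, nine of the ten $\J$-orbits consist of products of a Deligne-Lusztig variety and an affine space, and the tenth consists of $\A^1$-bundles.
\end{thm}

For $n=6$ one of the maps $E_\ld\to X_\mu(\tau)$ is not an immersion (Remark \ref{node}), and we have to modify the partition. Thus ``bijective morphism'' cannot be strengthened for the map of Theorem \ref{thmA}. We do not know whether Theorem \ref{thmB} holds for $n\geq7$, and we make no claim about closure relations.

Theorem \ref{thmA} is a special case of a general result. Let $G$ be an unramified reductive group. For a cocharacter $\ld$, let $\ld^+$ be its dominant conjugate, and let $\nu(\ld)$ be the dominant vector nearest to the $\sigma$-average of $\ld$.

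\begin{thm}[Theorem \ref{general}]\label{thmC}
Let $\mu$ be dominant and $[b]\in B(G,\mu)$. There is a $\J_b$-equivariant bijective morphism
$$\bigsqcup_{\ld^+\pc\mu,\ \nu(\ld)=\nu_b}\ \bigsqcup_{j\in\J_b/\J_\ld}jE_\ld\longrightarrow X_{\pc\mu}(b),$$
where $\J_\ld$ is parahoric and $E_\ld$ is a Zariski locally trivial bundle over an irreducible Deligne-Lusztig variety. Its fiber is the intersection of a translated Schubert cell with the Schubert variety of $\mu$. If $\mu$ is minuscule, then the fiber is an affine space and $\dim E_\ld=\la\rho,\mu+\ld-2\nu_b\ra$.
\end{thm}

For superbasic $b$ and minuscule $\mu$, pavings by affine spaces go back to de Jong-Oort \cite{dJO00} and Viehmann \cite{Viehmann08}; see also Nie \cite{Nie22}. For basic $b$ and minuscule $\mu$, our index set and the numbers $\la\rho,\mu+\ld\ra$ appear in Shimada's study \cite{Shimada26a} of the $\J$-strata with parahoric stabilizer, which builds on \cite{Nie22}. In general those strata do not cover $X_\mu(b)$.

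The proof goes as follows. Fix a transcendental number $\beta<1$ close to $1$. Given a point $x$ of the affine Grassmannian, there is a unique point $z$ of the Bruhat-Tits building which lies on the geodesic from $x$ to $b\sigma(z)$, at the fraction $\beta$ of its length. We sort the points $x$ by the relative position of the triple $(x,z,b\sigma(z))$. Since $\beta$ is close to $1$, the point $z$ runs through a union of classical Deligne-Lusztig varieties. A second contraction argument, for the Moy-Prasad filtration at $z$, removes the Frobenius from the equations of the fibers.

The point $z$ is Browder's approximate fixed point of a non-expansive map \cite{Browder67}. For $\beta$ close to $0$ the construction is modelled on B\'edard's algorithm \cite{Bedard85,Lusztig07}, which underlies the Ekedahl-Oort stratification. Its linear algebra is related to the tilings of Waldspurger and Meinrenken \cite{Meinrenken09}. Fixed points of Frobenius maps on buildings were also used by Pappas-Rapoport \cite{PR09}. Solving the equations level by level is the method of \cite{dJO00,Viehmann08,Nie22}.

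\section{Preliminaries}
We identify a perfect variety over $\overline\F_q$ with its set of closed points. We call it smooth if it is the perfection of a smooth variety. For affine flag varieties in mixed characteristic, see \cite{Zhu17,BS17}.

\subsection{Notation}
Let $G$ be a connected reductive group over the valuation ring of $F$, with a maximal torus $T$ contained in a Borel subgroup. Let $\Phi\supset\Phi_+$ be the roots and the positive roots, $\rho$ the half sum of $\Phi_+$, and $W_0$ the Weyl group. Set $K=G(\cO)$ and $\Gr=G(L)/K$.

Set $V=X_*(T)_\R$, with an inner product invariant under $W_0$ and $\sigma$. Let $V_+$ be the closed dominant chamber. Its dual cone $\cC$ is spanned by the positive coroots. For $v\in V$, let $v^+$ be its dominant conjugate and $v^\diamond$ its $\sigma$-average. For cocharacters, $\ld\pc\mu$ means that $\mu-\ld$ is a sum of positive coroots. The point $\nu=\nu(\ld)$ of $V_+$ nearest to $\ld^\diamond$ is characterized by
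\begin{equation}\label{proj}
\nu\in V_+,\qquad \nu-\ld^\diamond\in\cC,\qquad(\nu-\ld^\diamond,\nu)=0.
\end{equation}

The Iwahori-Weyl group $\tW=X_*(T)\rtimes W_0$ acts on $V$, with $\vp^\ld$ acting as the translation by $\ld$. For $w\in\tW$ we fix a lift $\dot w\in G(L)$. Some power $(w\sigma)^N$ is a translation, say by $N\nu_w$. The linear part of $w\sigma$ fixes $\nu_w$, and $\nu_w^+$ is the Newton point of $\dot w$.

An affine root is a function $a=\alpha+m$ on $V$ with $\alpha\in\Phi$ and $m\in\Z$. Its zero set is a wall. We put $U_a=U_{-\alpha}(\vp^m\cO)$. For $t\in\overline\F_q$ we put $u_a(t)=U_{-\alpha}(\vp^m[t])$, where $[t]$ is the Teichm\"uller lift.

\subsection{The Bruhat-Tits Building}
Let $\cB$ be the extended building of $G(L)$, with standard apartment $V$. It is a complete CAT(0) space on which $G(L)$ and $\sigma$ act by isometries. We identify $\Gr$ with $G(L)\cdot0$.

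For $v\in V$, let $\Phi_v$ be the set of affine roots vanishing at $v$, and let $W_v\subset\tW$ be its reflection group. The parahoric subgroup $P_v$ is generated by $T(\cO)$ and the $U_a$ with $a(v)\geq0$. Its reductive quotient $\bar P_v$ has root system $\Phi_v$. For $r>0$, let $P_v^r$ be the Moy-Prasad subgroup. It is normal in $P_v$, and it contains $U_a$ if and only if $a(v)\geq r$. We use the following standard facts (see \cite{BT72,KP23}).
\begin{itemize}
\item[(B1)] Any two facets lie in a common apartment. For a finite set $\Omega\subset V$, the group $P_\Omega=\bigcap_{v\in\Omega}P_v$ is generated by $T(\cO)$ and the $U_a$ with $a|_\Omega\geq0$. It acts transitively on the apartments containing $\Omega$. Hence $g\Omega\subset V$ implies $g\in\dot wP_\Omega$ for some $w\in\tW$, and $V_+$ is a fundamental domain for the action of $K=P_0$ on $\cB$.
\item[(B2)] We have $P_v\backslash G(L)/P_{v'}=W_v\backslash\tW/W_{v'}$. An element of $K$ which fixes $v$ lies in $P_v$.
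\item[(B3)] Suppose that every wall through $v$ contains $v'$. Order $R=\{a\mid a(v)>0>a(v')\}$ by increasing $a(v)$. Then $(t_a)\mapsto\prod_{a\in R}u_a(t_a)P_{v'}$ is an isomorphism $\A^R\cong P_vP_{v'}/P_{v'}$, and this variety is an orbit of any Iwahori subgroup between $T(\cO)$ and $P_v$. Two of its points in the same $P_v^r$-orbit have the same coordinates $t_a$ for $a(v)<r$.
\end{itemize}
For the last assertion, consider the first level $r'$ at which the coordinates differ. The image of $P_{v'}\cap P_v^{r'}$ in the graded piece of level $r'$ has no component along the roots in $R$, so $r'\geq r$.

\subsection{Deligne-Lusztig Varieties}\label{DL}
Let $\mathsf G$ be a connected reductive group over $\overline\F_q$ with a Frobenius map $\Fr$. Let $\mathsf Q$ be a parabolic subgroup with an $\Fr$-stable Levi factor. The associated \emph{Deligne-Lusztig variety} is
$$Y(\mathsf Q)=\{g\mathsf Q\in\mathsf G/\mathsf Q\mid g^{-1}\Fr(g)\in\mathsf Q\Fr(\mathsf Q)\}.$$
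Since the Lang map is \'etale, it is smooth of pure dimension $\dim\mathsf Q/(\mathsf Q\cap\Fr\mathsf Q)$. It is irreducible if $\mathsf Q$ lies in no proper $\Fr$-stable parabolic subgroup \cite{BR06}.

We say that $Y(\mathsf Q)$ is of Coxeter type if $\mathsf Q$ is a Borel subgroup and the relative position of $\mathsf Q$ and $\Fr\mathsf Q$ is a twisted Coxeter element. For a Borel subgroup, this means that $Y(\mathsf Q)$ is irreducible and its dimension is the number of $\Fr$-orbits of simple roots. Such a variety lies in a single Schubert cell \cite[Corollary 2.5]{Lusztig76}.

Partial flag varieties occur already in genus $4$. In the notation of \cite{ST24}, conjugation by $s_0s_1s_0\tau$ interchanges $s_1$ and $s_3$, so the components of its Ekedahl-Oort stratum are of the form $Y(\mathsf Q)$ with $\mathsf Q$ not a Borel subgroup.

\subsection{Affine Deligne-Lusztig Varieties}
For dominant $\mu$, let $\Gr_{\pc\mu}$ be the closure of $K\vp^\mu K/K$. For $b\in G(L)$ set
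$$X_{\pc\mu}(b)=\{gK\mid g^{-1}b\sigma(g)K\in\Gr_{\pc\mu}\},\qquad\J_b=\{g\in G(L)\mid g^{-1}b\sigma(g)=b\}.$$
We write $X_\mu(b)$ if $\mu$ is minuscule. The $\sigma$-conjugacy class $[b]$ is determined by its Newton point $\nu_b$ and its Kottwitz point $\kappa(b)$ \cite{Kottwitz85}. The set $B(G,\mu)$ consists of the classes with $\kappa(b)=\kappa(\vp^\mu)$ and $\mu^\diamond-\nu_b\in\cC$.

We need the following result of He \cite[Lemma 3.2, Proposition 4.5 and Theorem 4.8]{He14}, whose proof is group-theoretic and valid in either characteristic. Let $J$ be a set of simple affine reflections with $W_J$ finite. Let $x\in\tW$ be minimal in $W_Jx$, with $x\sigma(J)x^{-1}=J$ and $\ell(x)=\la2\rho,\nu_x^+\ra$. Then $P_J\dot x\sigma(P_J)\subset[\dot x]$, and $g^{-1}\dot x\sigma(g)\in P_J\dot x\sigma(P_J)$ if and only if $g\in\J_{\dot x}P_J$. We use it in the following form.

\begin{prop}\label{axis}
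Let $w\in\tW$ and $\nu=\nu_w$. Let $e\in V$ satisfy $w\sigma(e)=e+\nu$, and suppose that every wall through $e$ contains $e+\nu$. Then exactly $\la2\rho,\nu^+\ra$ walls separate $e$ from $e+\nu$. Moreover $P_e\dot w\sigma(P_e)\subset[\dot w]$ and
$$\{g\in G(L)\mid g^{-1}\dot w\sigma(g)\in P_e\dot w\sigma(P_e)\}=\J_{\dot w}P_e.$$
\end{prop}
\begin{proof}
The map $w\sigma$ translates $e+\R\nu$ by $\nu$, so no wall crosses this line at a point of $e+\Z\nu$. If $N\nu\in X_*(T)$, then $N\la2\rho,\nu^+\ra$ walls cross $[e,e+N\nu]$. They are evenly distributed among the segments $[e+j\nu,e+(j+1)\nu]$, which proves the first assertion.

After $\sigma$-conjugation in $\tW$ we may assume that $e$ lies in the closed base alcove, so $P_e=P_J$ for some $J$. Let $x$ be minimal in $W_Jw$. Since $w\sigma$ preserves $\Phi_e$, we have $x\sigma(J)x^{-1}=J$. No wall through $e$ separates the base alcove from its image under $x$, and $x\sigma$ also translates $e+\R\nu$ by $\nu$. Hence $\nu_x=\nu$ and $\ell(x)=\la2\rho,\nu^+\ra$. By He's result, $\dot w$ is $\sigma$-conjugate to $\dot x$ under $P_J$, and the other assertions follow.
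\end{proof}

Here $\J_{\dot w}\cap P_e$ is a parahoric subgroup of $\J_{\dot w}$. As it is open, $\J_{\dot w}P_e/P_e$ meets each Schubert variety in a finite set.

\section{The General Case}\label{sec general}
\subsection{A Partition of the Affine Grassmannian}
Fix a transcendental number $\beta\in(0,1)$, and let $\ld\in X_*(T)$. The map $v\mapsto\beta(\sigma v+\ld)^+$ is a contraction of $V_+$. Let $z_\ld$ be its fixed point. Let $u_\ld\in W_0$ be the shortest element making $\sigma z_\ld+\ld$ dominant, and set $w_\ld=u_\ld\vp^\ld$.

When $\ld$ is fixed, we write $w=w_\ld$, $z=z_\ld$ and
$$\theta=w\sigma,\qquad x_j=\theta^j(0),\qquad z_j=\theta^j(z),\qquad Q=P_z,\qquad Q_1=P_{z_1}=\dot w\sigma(Q)\dot w^{-1}.$$
Thus $x_1=u_\ld\ld$ and $x_{-1}=-\sigma^{-1}\ld$. By construction $z=\beta z_1$. Applying $\theta^j$ and iterating, we get
\begin{equation}\label{rec}
z_j=(1-\beta)x_j+\beta z_{j+1},\qquad z=(1-\beta)\sum_{j\geq0}\beta^jx_j.
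\end{equation}

\begin{lemm}\label{generic}
\begin{enumerate}
\item[(i)] A wall containing some $z_i$ contains all $x_j$ and all $z_j$. In particular $W_z\subset W_0$, and $\theta$ normalizes $W_z$.
\item[(ii)] If $a(z)>0>a(0)$, then $a(z_1)>a(z)/\beta$.
\item[(iii)] We have $K\cap Q_1\subset Q$ and $Q\dot w\sigma(Q)=(K\cap Q)Q_1\dot w$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (i) we may assume $i=0$. The integers $a(x_j)$ form the sum of a linear and a periodic sequence, so $\sum_{j\geq0}a(x_j)X^j\in\Q(X)$. If $a(z)=0$, this function vanishes at $\beta$, and hence identically. This gives (i). Assertion (ii) follows from (\ref{rec}).

The inclusion in (iii) holds because $z\in[0,z_1]$. By (B3) and (ii), the group $Q\cap Q_1$ acts transitively on $QK/K$. Hence $Q=(K\cap Q)(Q\cap Q_1)$, which gives the equality.
\end{proof}

We view $G(L)/(K\cap Q)$ as a locally closed subset of $\Gr\times G(L)/Q$, and set
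$$\tilde X_\ld(b)=\{g(K\cap Q)\mid g^{-1}b\sigma(g)\in Q\dot w\sigma(Q)\}.$$
By Lemma \ref{generic} (iii), each of its points has a representative $g$ with $g^{-1}b\sigma(g)\in Q_1\dot w$. We call such a representative \emph{normalized}.

\begin{prop}\label{partition}
For every $b\in G(L)$, the projection $\bigsqcup_{\ld\in X_*(T)}\tilde X_\ld(b)\to\Gr$ is bijective.
\end{prop}
\begin{proof}
Since $b$ is arbitrary, it suffices to consider the fiber over $0$. For $v\in\cB$, let $\beta v$ be the point of the geodesic $[0,v]$ at distance $\beta\,d(0,v)$ from $0$. The map $v\mapsto\beta v$ commutes with $K$. By the CAT(0) inequality,
$$\Gamma\colon\cB\to\cB,\qquad v\mapsto\beta\,(b\sigma(v))$$
is a contraction. So it has a unique fixed point.

We first show that the fiber is non-empty. We may $\sigma$-conjugate $b$ by $K$, so by (B1) we may assume that the fixed point is some $z\in V_+$. Write $b\sigma(z)=cz'$ with $c\in K$ and $z'\in V_+$. Then $z=c(\beta z')$, so $z=\beta z'$ and $c$ fixes $z$. After $\sigma$-conjugating by $c$ we have $b\sigma(z)=z/\beta$. By (B1), $b\in\dot w'\sigma(P_z)$ for some $w'=u\vp^\ld$ with $u(\sigma z+\ld)=z/\beta$. Hence $z=z_\ld$ and $u\in W_zu_\ld$. Thus $1$ represents a point of $\tilde X_\ld(b)$.

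Now let $g,g'\in K$ be normalized representatives of points of $\tilde X_\ld(b)$ and $\tilde X_{\ld'}(b)$. Then $b\sigma(gz_\ld)=g(z_\ld/\beta)$, so $gz_\ld$ is the fixed point of $\Gamma$. The same holds for $g'z_{\ld'}$. By (B1) and (B2), we get $z_\ld=z_{\ld'}$ and $g^{-1}g'\in K\cap Q$. Therefore $Q\dot w_\ld\sigma(Q)=Q\dot w_{\ld'}\sigma(Q)$. By (B2) and Lemma \ref{generic} (i), $w_{\ld'}\in W_zw_\ld\subset W_0\vp^\ld$. Hence $\ld'=\ld$.
\end{proof}

\subsection{The Fibers}
Fix a dominant cocharacter $\mu$. Set
$$O=Q\cdot0,\qquad O_1=Q_1\cdot x_1=\dot w\sigma(O),\qquad\Sigma_\ld=O_1\cap\Gr_{\pc\mu}.$$
Let $\mathbf s\colon O\to Q$ be the section given by the product in (B3). By Lemma \ref{generic} (ii), it takes values in $Q\cap Q_1$.

\begin{prop}\label{straighten}
Let $Y'$ be a variety and $c\colon Y'\to Q_1\dot w$ a morphism. Then
$$Y'\times O\to Y'\times O_1,\qquad(\eta,x)\mapsto\bigl(\eta,\ \mathbf s(x)^{-1}c(\eta)\sigma(x)\bigr)$$
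is an isomorphism.
\end{prop}
\begin{proof}
Since our varieties are perfect, $c(\eta)\sigma\colon O\to O_1$ is an isomorphism. It carries $P_z^r$-orbits onto $P_{z_1}^r$-orbits. The preimages of $(\eta,\xi)$ correspond to the fixed points of
$$\Theta_{\eta,\xi}\colon O\to O,\qquad x\mapsto\sigma^{-1}\bigl(c(\eta)^{-1}\mathbf s(x)\xi\bigr).$$

Suppose that $x,x'\in O$ lie in the same $P_z^r$-orbit. By (B3), $\mathbf s(x)^{-1}\mathbf s(x')$ is a product of elements of groups $U_a$ with $a(z)\geq r$ and $a(0)<0$. By Lemma \ref{generic} (ii), it lies in $P_{z_1}^{r/\beta}$, which is normal in $Q_1$. Hence $\Theta_{\eta,\xi}(x)$ and $\Theta_{\eta,\xi}(x')$ lie in the same $P_z^{r/\beta}$-orbit.

The group $P_z^r$ acts transitively on $O$ for small $r>0$, and trivially for large $r$. So there is an integer $N$, independent of $(\eta,\xi)$, such that $\Theta_{\eta,\xi}^N$ is constant. Its value is the unique fixed point. The morphism $(\eta,\xi)\mapsto(\eta,\Theta^N_{\eta,\xi}(0))$ is the required inverse.
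\end{proof}

\begin{lemm}\label{fiber}
We have $\Sigma_\ld\neq\emptyset$ if and only if $\ld^+\pc\mu$. If $\mu$ is minuscule and $\ld\in W_0\mu$, then $\Sigma_\ld=(K\cap Q_1)x_1$. This is an affine space of dimension
$$d_\ld=\#\{\alpha\in\Phi\mid\alpha(z)>0,\ \alpha(x_1)=-1\}.$$
\end{lemm}
\begin{proof}
If $\ld^+\pc\mu$, then $x_1\in\Sigma_\ld$. For the converse, let $I$ be the standard Iwahori subgroup and write $O_1=hIh^{-1}x_1$ with $h\in\tW$. Suppose that $O_1$ meets a cell $IvK/K\subset\Gr_{\pc\mu}$. Since $Ih^{-1}IvI\subset\bigcup_{v'\le v}Ih^{-1}v'I$, we get $x_1=v'(0)$ for some $v'\le v$. Thus $\ld^+=x_1^+\pc\mu$.

Let $\mu$ be minuscule and $\xi\in\Sigma_\ld$. Then $0$ and $\xi$ lie in a common closed alcove. So $0$, $\xi$ and $z_1$ lie in a common apartment, which is $cV$ for some $c\in K\cap Q_1$. By (B2) and Lemma \ref{generic} (i),
$$c^{-1}\xi\in V\cap O_1=W_{z_1}x_1=\{x_1\}.$$
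Hence $\Sigma_\ld=(K\cap Q_1)x_1$. The group $K\cap Q_1$ acts on the flag variety $\Gr_{\pc\mu}$ through the parabolic subgroup of $\bar P_0$ with roots $\{\alpha\mid\alpha(z)\geq0\}$. Its Levi factor fixes $x_1$. So the orbit is a Schubert cell of dimension $d_\ld$.
\end{proof}

\subsection{The Bases}
For any $w\in\tW$, the sequence $(w\sigma)^j(0)-j\nu_w$ is periodic. Let $y_w$ be its mean. Then $w\sigma(y_w)=y_w+\nu_w$. For $w=w_\ld$ we set
$$y=y_w,\qquad\nu=\nu_w,\qquad t=\frac{\beta}{1-\beta},\qquad e=y+t\nu.$$

\begin{lemm}\label{choice}
Fix a transcendental real number $t_0$, and choose $\beta$ so that $t=t_0+m$ with $m\in\Z$. If $m$ is large enough, then the following hold for all $\ld$ with $\ld^+\pc\mu$.
\begin{enumerate}
\item[(i)] Every wall through $e$ contains $y+\R\nu$. If $a$ is an affine root with $a(e)>0$, then $a(z)>0$.
\item[(ii)] We have $\nu=\nu(\ld)$.
\end{enumerate}
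\end{lemm}
\begin{proof}
The elements $w_\ld$ lie in a finite set independent of $m$. So it suffices to fix an element $w=u\vp^\ld$ which equals $w_\ld$ for infinitely many $m$, and to let $m\to\infty$ through these values. By (\ref{rec}),
$$z-e=(1-\beta)\sum_{j\geq0}\beta^j(x_j-j\nu-y)\longrightarrow0,$$
because the sequence in parentheses is periodic of mean zero.

The vectors $y$ and $\nu$ are rational and $t$ is not. So a wall through $e$ contains $y+\R\nu$. As $m$ varies, $e$ takes finitely many values modulo $X_*(T)$. Hence its distance to the walls not containing it is bounded below. This proves (i).

Since $z/t\to\nu$, the vector $\nu$ is dominant. From $u\sigma\nu=\nu$ we get $\sigma\nu=u\nu=\nu$. Pairing the equation $u(\sigma y+\ld)=y+\nu$ with $\nu$ gives $(\nu-\ld^\diamond,\nu)=0$. Finally, $z/\beta=(\sigma z+\ld)^+$ implies $z/\beta-\sigma z-\ld\in\cC$. Averaging over $\sigma$ gives $z^\diamond/t-\ld^\diamond\in\cC$, and in the limit $\nu-\ld^\diamond\in\cC$. Now (ii) follows from (\ref{proj}).
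\end{proof}

From now on $\beta$ is chosen in this way, and $\ld^+\pc\mu$. Set $P=P_e$ and $P_1=P_{e+\nu}=\dot w\sigma(P)\dot w^{-1}$. Since $\Phi_e=\Phi_{e+\nu}$, the group $P\cap P_1$ maps onto the reductive quotients of $P$ and $P_1$ with the same kernel. We identify both quotients with $\bar P$. Then $\Ad(\dot w)\sigma$ induces a Frobenius map $\Fr$ of $\bar P$.

By Lemma \ref{choice} (i), $Q$ is the preimage in $P$ of a parabolic subgroup $\bar Q\subset\bar P$, and $Q_1$ is the preimage in $P_1$ of $\Fr\bar Q$. The Levi factor of $\bar Q$ with roots $\Phi_z$ is $\Fr$-stable. Set $Y_\ld=Y(\bar Q)$. The map $PP_1\to\bar P$, $gg_1\mapsto\bar g\bar g_1$, is well defined, and the preimage of $\bar Q\Fr(\bar Q)$ is $QQ_1$. Therefore
\begin{equation}\label{base}
Y_\ld=\{gQ\in P/Q\mid g^{-1}\dot w\sigma(g)\in Q\dot w\sigma(Q)\}.
\end{equation}

\begin{lemm}\label{irr}
The variety $Y_\ld$ is irreducible. If $\mu$ is minuscule, then $\dim Y_\ld+d_\ld=\la\rho,\mu+\ld-2\nu\ra$.
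\end{lemm}
\begin{proof}
Suppose that $\bar Q$ lies in a proper $\Fr$-stable parabolic subgroup. Let $f$ be the sum of the affine roots in $\Phi_e$ belonging to its unipotent radical. Then $f(z)>0$, $f\circ\theta=f$, and $f$ vanishes on $y+\R\nu$. All $f(x_j)$ are equal, so (\ref{rec}) and the definition of $y$ give $f(z)=f(0)=f(y)=0$. This is a contradiction.

Let $\ell(v,v')$ be the number of affine roots $a$ with $a(v)>0>a(v')$. A wall separating $z$ from $z_1$ either contains $e$ or separates $e$ from $e+\nu$. By Lemma \ref{choice} and Proposition \ref{axis},
$$\ell(z,z_1)=\dim Y_\ld+\la2\rho,\nu\ra.$$
On the other hand, $z\in[0,z_1]$ and Lemma \ref{generic} (i) give
$$\ell(z,z_1)=\ell(z_1,0)-\ell(z,0)=\ell(z,x_{-1})-\ell(z,0).$$
If $\mu$ is minuscule, this difference equals
$$\#\{a\mid a(z)>0,\ a(0)=0,\ a(x_{-1})=-1\}-\#\{a\mid a(z)>0,\ a(0)=-1,\ a(x_{-1})=0\}.$$
The first term counts the $\alpha\in\Phi_+$ with $\alpha(\sigma^{-1}\ld)=1$, so it is $\la\rho,\mu+\ld\ra$. The substitution $a\mapsto a\circ\theta^{-1}$ shows that the second term is $d_\ld$.
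\end{proof}

For $b=\dot w$ we define
$$E_\ld=\{g(K\cap Q)\in\tilde X_\ld(b)\mid g\in P,\ gK\in X_{\pc\mu}(b)\},\qquad\J_\ld=\J_b\cap P.$$
For any other $b\in[\dot w]$ we transport these objects by a fixed $\sigma$-conjugation.

\begin{theo}\label{general}
Let $[b]\in B(G,\mu)$. The projection to $\Gr$ induces a $\J_b$-equivariant bijective morphism
$$\bigsqcup_{\ld^+\pc\mu,\ \nu(\ld)=\nu_b}\ \bigsqcup_{j\in\J_b/\J_\ld}jE_\ld\longrightarrow X_{\pc\mu}(b).$$
The $\J_\ld$-equivariant map $E_\ld\to Y_\ld$ is a Zariski locally trivial bundle with fiber $\Sigma_\ld$. It is trivial if $Y_\ld$ is of Coxeter type. If $\mu$ is minuscule, then $\Sigma_\ld\cong\A^{d_\ld}$ and $\dim E_\ld=\la\rho,\mu+\ld-2\nu_b\ra$.
\end{theo}
\begin{proof}
Let $g$ be a normalized representative of a point of $\tilde X_\ld(b)$ lying over $X_{\pc\mu}(b)$. Then $g^{-1}b\sigma(g)K\in\Sigma_\ld$, so $\ld^+\pc\mu$ by Lemma \ref{fiber}. For such $\ld$, Proposition \ref{axis} shows that $\tilde X_\ld(b)\neq\emptyset$ if and only if $[b]=[\dot w]$. Since $\kappa(\dot w)=\kappa(b)$, this is equivalent to $\nu(\ld)=\nu_b$ by Lemma \ref{choice} (ii). In that case Proposition \ref{axis} also shows that the part of $\tilde X_\ld(b)$ over $X_{\pc\mu}(b)$ is the disjoint union of the open and closed subvarieties $jE_\ld$. Thus the first assertion follows from Proposition \ref{partition}.

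Let $b=\dot w$. Let $Y'$ be the intersection of $Y_\ld$ with a translate of a Schubert cell of $\bar P/\bar Q$. Products of the $u_a$ give a section $g\colon Y'\to P$. By (\ref{base}), $g^{-1}\dot w\sigma(g)$ takes values in $QQ_1\dot w$. By (B3), the map $Q\to QQ_1/Q_1$ has a section. So after multiplying $g$ by a morphism $Y'\to Q$, we may assume that $c=g^{-1}\dot w\sigma(g)$ takes values in $Q_1\dot w$. Then $(\eta,x)\mapsto g(\eta)\mathbf s(x)(K\cap Q)$ identifies
$$\{(\eta,x)\in Y'\times O\mid\mathbf s(x)^{-1}c(\eta)\sigma(x)\in\Gr_{\pc\mu}\}$$
with the preimage of $Y'$ in $E_\ld$. By Proposition \ref{straighten}, this variety is isomorphic to $Y'\times\Sigma_\ld$ over $Y'$.

The translates of the big cell cover $\bar P/\bar Q$, and in the Coxeter case we may take $Y'=Y_\ld$. The last assertion follows from Lemmas \ref{fiber} and \ref{irr}.
\end{proof}

\subsection{A Criterion for Local Closedness}\label{sec crit}
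In this subsection $\mu$ is minuscule and $b=\dot w$ is basic. Then $\nu$ is central and $P=P_1=P_y$.

Let $f$ and $f'$ be morphisms with the same source. We say that $f'$ is \emph{recoverable} from $f$ if $f'=\psi\circ f$ for a morphism $\psi$ defined on a locally closed subvariety containing the image of $f$. If an immersion is recoverable from $f$, then $f$ is an immersion.

Let $\bar K\subset\bar P$ be the image of $K\cap P$. It is the parabolic subgroup with roots $\{a\in\Phi_y\mid a(0)\geq0\}$. Set
$$H=\bar K\cap\bar Q,\qquad\bar E=\{gH\in\bar P/H\mid g^{-1}\Fr(g)\in H\Fr(H)\}.$$
Let $g$ be a normalized representative of a point of $E_\ld$. By Lemma \ref{fiber},
$$g^{-1}\dot w\sigma(g)\in(K\cap Q_1)(Q_1\cap P_{x_1})\dot w\subset(K\cap Q)\dot w\sigma(K\cap Q).$$
So $E_\ld$ maps to $\bar E$. Since $E_\ld$ is a subvariety of $PK/K\times\bar P/\bar Q$, we obtain the following.

\begin{lemm}\label{reduce}
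If $g\bar Q$ is recoverable from $g\bar K$ on $\bar E$, then $E_\ld\to X_\mu(b)$ is an immersion.
\end{lemm}

\begin{prop}\label{criterion}
The map $E_\ld\to X_\mu(b)$ is an immersion if the following holds:
\begin{itemize}
\item[$(\ast)$] there is no $\alpha\in\Phi$ with $\alpha(y)=0$ and $\alpha(x_1)<0<\alpha(z)$.
\end{itemize}
\end{prop}
\begin{proof}
Following B\'edard, set $D_0=\bar K$ and $D_{i+1}=(\bar K\cap\Fr D_i)R_u(\bar K)$. The roots of the parabolic subgroup $D_i$ are the $a\in\Phi_y$ for which $(a(x_0),\ldots,a(x_i))$ is lexicographically non-negative. The sequence stabilizes at a parabolic subgroup $D$ whose Levi factor has roots $\Phi_z$.

For $gD\in Y(D)$, the pair $(g\bar K,\Fr(gD_i))$ lies in the orbit $\bar P/(\bar K\cap\Fr D_i)$, and its image in $\bar P/D_{i+1}$ is $gD_{i+1}$. By induction, $gD$ is recoverable from $g\bar K$. So $Y(D)\to\bar P/\bar K$ is an immersion.

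Let $a\in\Phi_y$ and suppose that $a(x_j)=0$. Then $a(z_j)=\beta a(z_{j+1})$. If $a(x_{j+1})\neq0$, then $(\ast)$ applied to $\pm a\circ\theta^j$ shows that $a(z_j)$ has the sign of $a(x_{j+1})$. In all cases, therefore, $a(z_j)$ has the sign of the first non-zero term among $a(x_{j+1}),a(x_{j+2}),\ldots$. So $H$ and $D$ have the same roots among those vanishing at $0$. In particular $H\subset D$, and we get a map $\bar E\to Y(D)$.

This map is injective. Indeed, two points of $\bar E$ with the same image in $\bar P/\bar K$ lift to points of $\tilde X_\ld(b)$ with the same image in $\Gr$, and Proposition \ref{partition} applies.

Since the Lang map is \'etale, $\bar E$ is smooth. Its dimension at each point is the number of roots $a$ of $H$ such that $a\circ\theta^{-1}$ is not a root of $H$. The same holds for $Y(D)$ and $D$. Let $a$ be a root counted for $D$. Then $a(x_{-1})<0\le a(0)$, so $a(0)=0$ because $\mu$ is minuscule. Thus $a$ is also counted for $H$, and $\dim\bar E\geq\dim Y(D)$.

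By Zariski's main theorem, an injective morphism between smooth perfect varieties of the same pure dimension is an open immersion. Hence $\bar E\to\bar P/\bar K$ is an immersion, and Lemma \ref{reduce} applies.
\end{proof}

\section{The Case of Arbitrary Genus}
From now on $G=\GSp_{2n}$, $\mu=(1^{(n)},0^{(n)})$ and $[b]=[\tau]$. We identify $V$ modulo its center with $\R^n$. Let $\ve_1,\ldots,\ve_n$ be the coordinates, and put $\ve_{-i}=-\ve_i$. The roots are the $\ve_i-\ve_{i'}$ with $i\neq i'$ in $\{\pm1,\ldots,\pm n\}$. We have $W_0\mu=\{\pm\frac12\}^n$ and $\rho=(n,\ldots,1)$.

\begin{theo}\label{Siegel}
There is a $\J$-equivariant bijective morphism $\bigsqcup_{\ld\in\Lambda_n}\bigsqcup_{j\in\J/\J_\ld}jE_\ld\to X_\mu(\tau)$. Each $E_\ld$ is a Zariski locally trivial $\A^{d_\ld}$-bundle over $Y_\ld$, trivial if $Y_\ld$ is of Coxeter type, and $\dim E_\ld=\sum_{\ld_i>0}(n+1-i)$.
\end{theo}
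\begin{proof}
The cone $\cC$ consists of the vectors with non-negative partial sums. By (\ref{proj}), $\nu(\ld)$ is central if and only if $\ld\in\Lambda_n$. Now apply Theorem \ref{general}.
\end{proof}

We next explain how to compute with the pieces. A \emph{path} is a periodic real sequence $h=(h_j)_{j\in\Z}$ of mean zero with $h_{j+1}-h_j=\pm2$. It is \emph{rising} if $h_1>h_0$, and \emph{falling} otherwise. Set $\zeta(h)=\sum_{j\geq0}\beta^jh_j$. A \emph{class} is an orbit of paths under shift and negation, and its \emph{size} is half its cardinality.

To $\ld\in\Lambda_n$ we attach the $2n$ paths $h^i$ given by $h^i_j=4\ve_i(x_j-y)$. Since $\theta$ acts on the functions $\ve_i(\,\cdot-y)$ by a signed permutation, these paths form a union of classes, with multiplicities, whose sizes add up to $n$. We call it the \emph{type} of $\ld$. By (\ref{rec}),
\begin{equation}\label{coord}
4\ve_i(y)=-h^i_0,\qquad4\ve_i(z)=-h^i_0+(1-\beta)\zeta(h^i),\qquad4\ve_i(\ld)=h^i_0-h^i_{-1}.
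\end{equation}

Conversely, take a union of classes of total size $n$. Sort its paths by increasing $h_0$, breaking ties by decreasing $\zeta$, and call the first $n$ of them $h^1,\ldots,h^n$. Then (\ref{coord}) defines $\ld$ and a dominant solution $z$ of $z=\beta(z+\ld)^+$. By uniqueness $z=z_\ld$, and $\ld$ has the given type. This rule is a sweep map in the sense of \cite{ALW15}.

By (\ref{coord}), condition $(\ast)$ says that the paths of $\ld$ satisfy
\begin{equation}\label{star}
\zeta(h)>\zeta(h')\quad\text{whenever $h$ is rising, $h'$ is falling and $h_0=h'_0$.}
\end{equation}
If it holds, then $d_\ld$ is the number of unordered pairs $\{i,i'\}$, with $i=i'$ allowed, such that $h^i$ and $h^{i'}$ are falling and $h^i_0+h^{i'}_0<0$.

We now list the classes of size at most $6$. There are $2^k$ paths satisfying $h_{j+k}=-h_j$, since such a path is determined by $k$ arbitrary consecutive steps. For $k\le6$ they form the following classes, where we give $(h_0,\ldots,h_{k-1})$ and the numeral is the size $k$:
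$$\begin{array}{lll}
1=(1),&2=(0,2),&3=(1,3,1),\\
4_a=(0,2,4,2),&4_b=(0,2,0,2),&\\
5_a=(1,3,5,3,1),&5_b=(1,3,1,3,1),&5_c=(1,3,1,-1,1),\\
6_a=(0,2,4,6,4,2),&6_b=(0,2,4,2,4,2),&6_c=(0,2,4,2,0,2),\\
6_d=(0,2,0,2,4,2),&6_e=(0,2,0,2,0,2).&
\end{array}$$
If $-h$ is not a shift of $h$, then the size of its class is its period. The only such class of size at most $6$ is the class $6_f$ of the path with period $(0,2,0,2,0,-2)-\frac13$.

\begin{lemm}\label{check}
Let $n\le6$ and let $\beta$ be close enough to $1$. Then $(\ast)$ holds unless the type of $\ld$ is $6_c$, $6_d$ or $6_e$.
\end{lemm}
\begin{proof}
For the type $6_f$, the differences in (\ref{star}) are $4(\beta-\beta^3)/(1-\beta^6)$ and $4(\beta-\beta^5)/(1-\beta^6)$. Both are positive.

For a path in one of the other classes, of size $k$, set $\sm(h)=h_0+\cdots+h_{k-1}$. Then
$$\zeta(h)=\frac{h_0+\beta h_1+\cdots+\beta^{k-1}h_{k-1}}{1+\beta^k}\longrightarrow\frac{\sm(h)}2\qquad(\beta\to1).$$
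By negation, it suffices to check (\ref{star}) for $h_0\geq0$. We may ignore paths starting at the maximum of a class of size at least $3$, because for $n\le6$ no rising path of the same $\ld$ starts at that height. The remaining values of $\sm$ are listed below in the form ``$h_0$: rising $\mid$ falling''.
$$\begin{array}{c|lll}
1&1\colon\ \text{none}\mid1&&\\
2&0\colon\ 2\mid-2&2\colon\ \text{none}\mid2&\\
3&1\colon\ 5\mid-3&&\\
4_a&0\colon\ 8\mid-8&2\colon\ 8\mid-4&\\
4_b&0\colon\ 4,0\mid0,-4&&\\
5_a&1\colon\ 13\mid-11&3\colon\ 11\mid-5&\\
5_b&1\colon\ 9,1\mid-7&&\\
5_c&1\colon\ 5\mid5,-3,-3&&\\
6_a&0\colon\ 18\mid-18&2\colon\ 18\mid-14&4\colon\ 14\mid-6\\
6_b&0\colon\ 14\mid-14&2\colon\ 14,2\mid-10&
\end{array}$$
Compare paths within one class, or within two classes of total size at most $6$. The rising value is larger except for three ties: within $4_b$, within $5_c$, and between $5_b$ and $1$. In these cases $\zeta(h)-\zeta(h')$ equals
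$$\frac{4(\beta-\beta^3)}{1+\beta^4},\qquad\frac{4(\beta-\beta^3)}{1+\beta^5},\qquad\frac{4(\beta-\beta^4)}{1+\beta^5},$$
respectively. All three are positive.
\end{proof}

\section{The Case of Genus 5}
\begin{theo}\label{five}
Let $n\le5$. Then every map $E_\ld\to X_\mu(\tau)$ is an immersion, so
$$X_\mu(\tau)=\bigsqcup_{\ld\in\Lambda_n}\ \bigsqcup_{j\in\J/\J_\ld}jE_\ld$$
is a decomposition into locally closed subvarieties. We have $E_\ld\cong Y_\ld\times\A^{d_\ld}$, except possibly for the type $3+1+1$. For $n=5$ the pieces are as follows. The third column gives the reductive quotient of $\J_\ld$ up to the similitude factor.
$$\begin{array}{c|c|c|c|c}
\text{signs of }\ld&\text{type}&\text{group}&\dim Y_\ld&d_\ld\\\hline
{-}{-}{-}{-}{-}&1+1+1+1+1&\mathrm U_5(\F_q)&0&0\\
{-}{-}{-}{-}{+}&2+1+1+1&\Sp_2(\F_{q^2})\times\mathrm U_3(\F_q)&1&0\\
{-}{-}{-}{+}{-}&4_b+1&\Sp_4(\F_{q^2})\times\mathrm U_1(\F_q)&2&0\\
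{-}{-}{-}{+}{+}&2+2+1&\Sp_4(\F_{q^2})\times\mathrm U_1(\F_q)&3&0\\
{-}{-}{+}{-}{-}&5_c&\mathrm U_5(\F_q)&2&1\\
{-}{+}{-}{-}{-}&3+1+1&\mathrm U_5(\F_q)&3&1\\
{-}{-}{+}{-}{+}&3+2&\Sp_2(\F_{q^2})\times\mathrm U_3(\F_q)&2&2\\
{-}{-}{+}{+}{-}&5_b&\mathrm U_5(\F_q)&2&3\\
{-}{+}{-}{-}{+}&4_a+1&\Sp_4(\F_{q^2})\times\mathrm U_1(\F_q)&2&3\\
{-}{+}{-}{+}{-}&5_a&\mathrm U_5(\F_q)&2&4
\end{array}$$
\end{theo}
\begin{proof}
The first assertion follows from Lemma \ref{check} and Proposition \ref{criterion}. In the table, $\ld$ is obtained from the type by the sorting rule, $d_\ld$ by the count after (\ref{star}), and $\dim Y_\ld$ from Theorem \ref{Siegel}.

Let $2c$ be the total size of the classes of even size. The root $\ve_i-\ve_{i'}$ is integral at $y$ if and only if $h^i_0\equiv h^{i'}_0\pmod4$. So $\Phi_y$ is of type $C_c\times C_c\times A_{n-2c-1}$. The shift changes $h_0$ by $2$ modulo $4$. Hence $\Fr$ exchanges the first two factors and acts on the last as in a unitary group. This gives the third column.

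For $n\le4$, the types with $d_\ld>0$ are $3$, $3+1$ and $4_a$, with $(\dim Y_\ld,d_\ld)=(1,1)$, $(2,1)$ and $(2,2)$. Consider any type with $n\le5$ and $d_\ld>0$, other than $3+1+1$. Its paths are distinct, so $\bar Q$ is a Borel subgroup. Moreover $\dim Y_\ld=\lfloor n/2\rfloor$, which is the number of $\Fr$-orbits of simple roots. Thus $Y_\ld$ is of Coxeter type and the bundle is trivial.
\end{proof}

Eleven Ekedahl-Oort strata meet the supersingular locus in genus $5$ \cite{Shimada26b}. So this decomposition, which has ten $\J$-orbits, does not refine the Ekedahl-Oort stratification. This is why it does not conflict with the example in \cite[\S5]{ST24}.

\section{The Case of Genus 6}
Let $n=6$. It remains to treat the types $6_c$, $6_d$ and $6_e$. In each case we index the paths by $i\in\Z/12$ so that $h^i_j=h_{i+j}$, where $h$ is the listed path.

The system $\Phi_y$ is of type $C_3\times C_3$. The group $\bar P$ acts on two symplectic spaces, with weight bases $(f_i)_{i\text{ even}}$ and $(f_i)_{i\text{ odd}}$. We label them so that the affine root with linear part $\ve_i-\ve_{i'}$ moves $f_{i'}$ towards $f_i$. Then $\Fr$ sends the line of $f_i$ to that of $f_{i-1}$. Write $\la i,i',\ldots\ra$ for the span of $f_i,f_{i'},\ldots$. Such a subspace is stable under $\bar K$ (resp.\ $\bar Q$) if its index set is upward closed for $h^i_0$ (resp.\ $\zeta(h^i)$) within its parity. The indices with $\zeta(h^i)>0$, in decreasing order of $\zeta$, are:
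$$\begin{array}{c|c|c}
&\text{even}&\text{odd}\\\hline
6_c&0,\,2,\,10&1,\,11,\,9\\
6_d&0,\,2,\,4&1,\,3,\,11\\
6_e&0,\,2,\,10&1,\,3,\,11
\end{array}$$

\begin{lemm}\label{cd}
If $\ld$ has type $6_c$ or $6_d$, then $E_\ld\to X_\mu(\tau)$ is an immersion.
\end{lemm}
\begin{proof}
Let $A$ and $A'$ be $H$-stable subspaces, and let $gH\in\bar E$. For some $g'\in gH$ we have $(gA,\Fr(gA'))=g'(A,\Fr A')$. Let $A''$ be one of
$$\Fr A',\qquad A+\Fr A',\qquad A\cap\Fr A',\qquad A+A',\qquad A\cap A'.$$
If $A''$ is $H$-stable, it follows that $gA''$ is recoverable from $(gA,gA')$. Indeed, sums and intersections are morphisms on the locally closed loci where their dimension is constant.

For $6_c$, start from the $\bar K$-stable line $\la2\ra$. These operations give successively
$$\la1\ra,\quad\la0\ra,\quad\la0,2\ra,\quad\la11,1\ra,\quad\la10,0,2\ra,\quad\la9,11,1\ra.$$
For $6_d$, start from the $\bar K$-stable subspace $\la1,3,5\ra$. We get
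$$\la0,2,4\ra,\quad\la11,1,3\ra,\quad\la1,3\ra,\quad\la0,2\ra,\quad\la1\ra,\quad\la0\ra.$$
In both cases these six subspaces form the two isotropic flags with stabilizer $\bar Q$. So Lemma \ref{reduce} applies.
\end{proof}

For the type $6_e$, the point $y$ is $(\frac12,\frac12,\frac12,0,0,0)$ modulo the center. This is the vertex of the base alcove fixed by $\tau$. We denote this point by $v_0$. For $b\in[\tau]$, with central Newton point $\nu$, set
$$Z=\{gK\mid g\in G(L),\ b\sigma(gv_0)=gv_0+\nu\}.$$
This set contains the pieces of type $6_e$. For $b=\tau$, the condition on $g$ is $g^{-1}\tau\sigma(g)\in P_{v_0}\tau$. Thus $Z=\J P_{v_0}K/K$ is the union of the Ekedahl-Oort strata indexed by elements of $W_{v_0}\tau$. Each of these strata is a disjoint union of $\J$-translates of a Deligne-Lusztig variety, by \cite{Hoeve10} or \cite[\S4]{GH15}.

\begin{lemm}\label{union}
The set $Z$ is a union of pieces.
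\end{lemm}
\begin{proof}
Suppose that a piece attached to some $\ld\in\Lambda_6$ meets $Z$, and use the notation of \S\ref{sec general} for this $\ld$. After $\sigma$-conjugating $b$, we may assume that $0\in Z$ and $b\in Q_1\dot w$. Then there is $v\in Kv_0$ with $b\sigma(v)=v+\nu$.

The union of the closed alcoves containing $v$ is closed, convex and $b\sigma$-stable, and it contains $0$. So it is stable under the contraction $\Gamma$ in the proof of Proposition \ref{partition}. Hence it contains the fixed point $z$, and also $z_1$. Therefore $0$, $z_1$ and $v$ lie in a common apartment. After $\sigma$-conjugating $b$ by $K\cap Q_1$, we may assume $v\in V$. By (B1) and (B2), there is $w'\in w\sigma(W_z)$ with $w'\sigma(v)=v+\nu$.

Now take any point of $\tilde X_\ld(b)$, with normalized representative $g$. Then $g^{-1}b\sigma(g)\in Q_1\dot w'$. The group generated by $T(\cO)$ and the $U_a$ with $a\in\Phi_z$ lies in $K\cap Q_1$, is stable under $\Ad(\dot w')\sigma$, and maps onto the reductive quotient of $Q_1$. By Lang's theorem we may multiply $g$ by an element of this group so that $g^{-1}b\sigma(g)=c\dot w'$ with $c$ in the pro-unipotent radical of $Q_1$. This $c$ fixes $v$, because $z_1$ and $v$ lie in a common closed alcove. Hence $b\sigma(gv)=gv+\nu$, and $gK\in Z$.
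\end{proof}

\begin{theo}\label{six}
Let $n=6$. The pieces outside $Z$, together with the components of the Ekedahl-Oort strata in $Z$, form a $\J$-stable decomposition of $X_\mu(\tau)$ into locally closed subvarieties. Each of them is an affine space bundle over a Deligne-Lusztig variety.
\end{theo}
\begin{proof}
By Lemma \ref{union}, these sets partition $X_\mu(\tau)$. A piece outside $Z$ is not of type $6_e$. By Lemma \ref{check}, Proposition \ref{criterion} and Lemma \ref{cd}, it is locally closed and isomorphic to $E_\ld$. The components of the strata in $Z$ are Deligne-Lusztig varieties.
\end{proof}

\begin{rema}\label{node}
For the type $6_e$, the map $E_\ld\to X_\mu(\tau)$ is not an immersion. Here $PK/K\subset X_\mu(\dot w)$ is the variety of Lagrangians in the odd symplectic space. For $g\bar Q\in Y_\ld$, set $A=g\la1,3\ra$. The fiber of $E_\ld$ over $g\bar Q$ consists of the Lagrangians containing $A$, other than $g\la11,1,3\ra=A+\Fr^2A$. So $E_\ld$ is the complement of a section in a $\mathbb P^1$-bundle over $Y_\ld$, and the map to $X_\mu(\dot w)$ extends to this bundle.

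The map $\Fr^2$ preserves $Y_\ld$. The omitted Lagrangian contains $\Fr^2A$ and is not $\Fr^2$-stable, so it lies in the fiber over $\Fr^2(g\bar Q)$. Thus the omitted section maps into the image of $E_\ld$, which is impossible for an immersion.
\end{rema}

\end{document}
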